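\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbb W}
\newcommand{\A}{\mathbb A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title[Liquid crystals with bounded density and critical data]{Well-posedness of the density-dependent Ericksen--Leslie system with bounded density and critical initial data}
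\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the density-dependent Ericksen--Leslie system in $\R^3$, with arbitrary positive Frank constants and a general dissipative Leslie stress. The initial density is only assumed to be bounded and nonnegative, and no compatibility condition is imposed. We prove existence, uniqueness and H\"older stability of strong solutions, locally in time for $(u_0,\n d_0)\in\dot H^s$, $\frac12\le s\le1$, and globally in time if $(u_0,\n d_0)$ is small in the critical space $\dot B^{1/2}_{2,\infty}$. In particular, we obtain forward self-similar solutions.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem in $\R^3$ for the density-dependent Ericksen--Leslie system
\begin{equation}\label{el}
\left\{\begin{array}{l}
\p_t\rho+u\cdot\n\rho=0,\qquad \dv u=0,\\[2pt]
\rho(\p_tu+u\cdot\n u)+\n P=\dv\big(\sigma(d;\n u,h)+\sigma^E\big),\\[2pt]
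\p_td+u\cdot\n d=q(d;\n u,h),\qquad |d|=1,
\end{array}\right.
\end{equation}
for the density $\rho\geq0$, the velocity $u$, the pressure $P$ and the director $d$. Our conventions are $(\n u)_{ij}=\p_ju^i$, $(\dv\sigma)_i=\p_j\sigma_{ij}$ and $\pi_d=I-d\otimes d$, and repeated indices are summed. The elastic energy density is $W(d,\n d)=\frac12\W^{jk}(d)\p_kd\cdot\p_jd$. It determines the molecular field and the Ericksen stress:
$$
h=\pi_d\big[\p_j(\W^{jk}\p_kd)-W_d(d,\n d)\big],\qquad \sigma^E_{ij}=-\p_id\cdot\W^{jk}\p_kd .
$$
We assume the following, with constants $\lambda,\nu\in(0,1]$.
\begin{itemize}
\item[(H1)] The $3\times3$ matrices $\W^{jk}=(\W^{kj})^T$ are smooth functions of $d\in\mathbb S^2$, and $\W^{jk}F_k\cdot F_j\ge\lambda|F|^2$ for all $F=(F_1,F_2,F_3)\in(\R^3)^3$.
\item[(H2)] The matrix $\sigma(d;G,h)$ and the vector $q(d;G,h)\perp d$ are defined for $\tr G=0$ and $h\perp d$. They are linear in $(G,h)$ and smooth in $d\in\mathbb S^2$, and
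$$
\sigma:G+q\cdot h\ge\nu(|A|^2+|h|^2),\qquad A=\tfrac12(G+G^T).
$$
\end{itemize}

These assumptions cover the full physical model. The Oseen--Frank density
$$
k_1(\dv d)^2+k_2(d\cdot\curl d)^2+k_3|d\times\curl d|^2+k_4\big(\tr(\n d)^2-(\dv d)^2\big)
$$
satisfies (H1) for all $k_1,k_2,k_3>0$ if $k_4=\min\{k_1,k_2,k_3\}$, see \cite{HKL}. The value of $k_4$ only affects the pressure, because it multiplies a null Lagrangian. Leslie's constitutive laws are
\begin{gather*}
\sigma=\alpha_1(d\cdot Ad)d\otimes d+\alpha_2N\otimes d+\alpha_3d\otimes N+\alpha_4A+\alpha_5Ad\otimes d+\alpha_6d\otimes Ad,\\
\gamma_1N+\gamma_2\pi_dAd=h,\qquad q=N+\tfrac12(G-G^T)d,
\end{gather*}
with $\gamma_1=\alpha_3-\alpha_2>0$ and $\gamma_2=\alpha_6-\alpha_5$. For them, (H2) says that the dissipation
$$
\alpha_1(d\cdot Ad)^2+\alpha_4|A|^2+(\alpha_5+\alpha_6)|Ad|^2+(\alpha_2+\alpha_3+\gamma_2)N\cdot Ad+\gamma_1|N|^2
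$$
is positive definite. Parodi's relation is not required. The system studied by Gong--Li--Xu \cite{GLX} is the special case
\begin{equation}\label{glx}
W=\tfrac12|\n d|^2,\qquad \sigma=2A-h\otimes d,\qquad q=h+\pi_dGd .
\end{equation}
The choice $W=\frac12|\n d|^2$, $\sigma=2A$, $q=h$ gives the so-called simplified system, in which the coupling between $u$ and $d$ is of lower order.

For constant density, the analysis of liquid crystal flows goes back to Lin--Liu \cite{LL}. With Leslie stress, local well-posedness for regular data was proved by Wang--Zhang--Zhang \cite{WZZ} and Wang--Wang \cite{WW}, and in bounded domains by Hieber--Pr\"uss \cite{HP} and Hieber--Li--Wilke \cite{HLW}. Data with $(u_0,\n d_0)\in H^1(\R^3)$ were treated by Hong--Li--Xin \cite{HLX} without Leslie stress, and by Feng--Hong--Mei \cite{FHM} with it. At the scaling-critical level, the results of Wang \cite{W} in $BMO^{-1}$ and of Hineman--Wang \cite{HW} in $L^3_{\rm uloc}$ concern the simplified system. Hong--Mei \cite{HM} extended the latter to the Oseen--Frank energy, without Leslie stress.

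For variable density, most of the literature deals with the simplified system. Wen--Ding \cite{WD} constructed local strong solutions with vacuum. De Anna \cite{DA} treated small data in critical Besov spaces with a bounded density away from vacuum, and Chen--Wang \cite{CW} treated data in $\dot H^{1/2}$ with density-dependent viscosity. The top order coupling was included by Gong--Li--Xu \cite{GLX}. In the case \eqref{glx}, they proved local existence when $0\le\rho_0\le\bar\rho$, $\n\rho_0\in L^3$, $\n u_0\in H^1$, $\n d_0\in H^2$ and a compatibility condition holds. They proved uniqueness when, in addition, $\rho_0\in L^{3/2}$ and $\n\rho_0\in L^2$.

Much more is known when $d$ is constant, that is, for the inhomogeneous Navier--Stokes equations. Time-weighted estimates were used to admit rough densities, or to remove the compatibility condition, by Paicu--Zhang--Zhang \cite{PZZ}, Li \cite{Li} and Danchin--Mucha \cite{DM}. Bounded densities with large variation and critical velocities were treated by Zhang \cite{Z}, Danchin--Wang \cite{DW}, Hao--Shao--Wei--Zhang \cite{HSWZ} and Abidi--Gui--Zhang \cite{AGZ}. The result closest to ours is due to Hao--Shao--Wei--Zhang--Zhang \cite{HSWZZ}. They obtained global well-posedness, and self-similar solutions, for $u_0$ small in $\dot B^{1/2}_{2,\infty}$ with only an upper bound on the density.

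Our goal is to reach the same level of regularity for the full system \eqref{el}. The critical estimates in \cite{Z,HSWZ,AGZ} interpolate between $L^2$ and $H^1$ estimates for a linear problem, and the $H^1$ estimate comes from testing with $\p_tu$. That step needs a symmetric principal part. The coupling in \eqref{el} is of top order and not symmetric, and its coefficients depend on $d$, which may be discontinuous at $t=0$.

We first fix some notation. We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, $\dot H^1=\{f\in L^6:\n f\in L^2\}$, and
$$
\|f\|_{\dot W^{-1,3}}=\sup\Big\{\int f\varphi\,dx:\ \varphi\in C_c^\infty,\ \|\n\varphi\|_{3/2}\le1\Big\}.
$$
For bounded $\rho\ge0$, let $\cV(\rho)$ be the closure of the divergence-free $C_c^\infty$ fields in the Hilbert space $\{v\in\dot H^1:\sqrt\rho\,v\in L^2\}$, normed by $(\|\n v\|_2^2+\|\sqrt\rho\,v\|_2^2)^{1/2}$. It contains every divergence-free $H^1$ field. We set
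$$
F=\n d,\qquad U=(u,F),\qquad U_0=(u_0,\n d_0),\qquad [U_0]_T=\sup_{0<t<T}t^{\frac14}\|\n e^{t\Delta}U_0\|_2 .
$$

\begin{definition}\label{def}
A triple $(\rho,u,d)$ is a \emph{strong solution} of \eqref{el} on $(0,T)$ with data $(\rho_0,u_0,d_0)$ if the following hold.
\begin{itemize}
\item[(i)] $0\le\rho\le\|\rho_0\|_\infty$, $\rho$ is weakly-$*$ continuous from $[0,T)$ to $L^\infty$, $\rho(0)=\rho_0$, and $\p_t\rho+\dv(\rho u)=0$ in the sense of distributions.
\item[(ii)] On each compact interval $I\subset(0,T)$,
$$
U\in H^1(I;\dot H^1),\qquad \n^2U\in L^\infty(I;L^2),\qquad (\sqrt\rho\,\p_tu,\n\p_td)\in L^2(I;L^2),
$$
and the other equations in \eqref{el} hold a.e., for some $P$.
\item[(iii)] For $0<t<T$, one has $u(t)-e^{t\Delta}u_0\in\cV(\rho(t))$ and $d(t)-d_0\in\dot H^1$.
\item[(iv)] The function $t\mapsto\|(\sqrt\rho\,(u-u_0),\n(d-d_0))(t)\|_2$ is locally bounded on $(0,T)$ and tends to $0$ as $t\to0$.
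\end{itemize}
\end{definition}

Condition (iii) is the boundary condition at infinity. If $\rho\in L^{3/2}$, or if $\rho$ has a positive lower bound outside a set of finite measure, then $\cV(\rho)$ simply consists of all divergence-free $v\in\dot H^1$ with $\sqrt\rho\,v\in L^2$.

Our main result reads as follows.

\begin{theorem}\label{th1}
Assume {\rm(H1)} and {\rm(H2)}, and let $\bar\rho>0$. There are positive constants $\eps_0,\eta_0,C_0,C$ with $C_0\eps_0<\eta_0$, depending only on $\bar\rho$, $\W$, $\sigma$ and $q$, with the following property. Let $T\in(0,\infty]$ and $0<\eps\le\eps_0$, and suppose that
\begin{equation}\label{data}
0\le\rho_0\le\bar\rho,\quad \dv u_0=0,\quad |d_0|=1,\quad U_0\in L^2+L^6,\quad [U_0]_T\le\eps .
\end{equation}

{\rm(a)} System \eqref{el} has a strong solution on $(0,T)$ such that, for a.e.\ $t\in(0,T)$,
\begin{gather}
t^{\frac14}\|\n U\|_2+t^{\frac34}\|(\n^2U,\sqrt\rho\,\p_tu,\n\p_td)\|_2\le C_0\eps,\label{est1}\\
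\|(\sqrt\rho\,(u-u_0),\n(d-d_0))\|_2^2+\int_0^t\big(s^2\|\n\p_tU\|_2^2+s^{\frac32}\|\n U\|_\infty^2\big)ds\le C_0^2\eps^2t^{\frac12}.\label{est2}
\end{gather}

{\rm(b)} It is the only strong solution on $(0,T)$ with these data for which
\begin{equation}\label{class}
\limsup_{t\to0}t^{\frac14}\|\n U(t)\|_2<\eta_0 .
\end{equation}

{\rm(c)} Let $(\rho_i,u_i,d_i)$, $i=1,2$, be the solutions corresponding to two sets of data satisfying \eqref{data}, with $d_{0,1}-d_{0,2}\in\dot H^1$. Let $\delta=\|U_{0,1}-U_{0,2}\|_2+\|\rho_{0,1}-\rho_{0,2}\|_{3/2}^{1/4}$. Then, for $\delta^4<t<T$,
$$
t^{-\frac32}\|\rho_1-\rho_2\|_{\dot W^{-1,3}}^2+\|(\sqrt{\rho_1}(u_1-u_2),\n(d_1-d_2))\|_2^2+\int_0^t\|\n(U_1-U_2)\|_2^2\,ds\le C\delta t^{\frac14}.
$$
\end{theorem}

The condition on $[U_0]_T$ covers both large data on short time intervals and small data for all time. Below, uniqueness is meant in the sense of (b).

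\begin{corollary}\label{cor}
Let $0\le\rho_0\le\bar\rho$, $\dv u_0=0$ and $|d_0|=1$.
\begin{itemize}
\item[(i)] If $U_0\in\dot H^s$ with $\frac12\le s\le1$, then \eqref{el} has a unique strong solution on some interval $(0,T)$. For $s=1$, one can take $T=(\eps_0/\|\n U_0\|_2)^4$, and $\|\n U(t)\|_2\le C_0\|\n U_0\|_2$.
\item[(ii)] If $\|U_0\|_{\dot B^{1/2}_{2,\infty}}$ is sufficiently small, then \eqref{el} has a unique global strong solution, and \eqref{est1}--\eqref{est2} hold on $(0,\infty)$.
\item[(iii)] If, in {\rm(ii)}, $\rho_0$ and $d_0$ are homogeneous of degree $0$ and $u_0$ is homogeneous of degree $-1$, then $(\rho,u,d)(x,t)=(\rho,\ell u,d)(\ell x,\ell^2t)$ for all $\ell>0$.
\end{itemize}
\end{corollary}

In comparison with \cite{GLX}, all differentiability and integrability assumptions on $\rho_0$ are removed, and so is the compatibility condition. The regularity of $(u_0,\n d_0)$ is lowered from two derivatives to the critical one half, and \eqref{glx} is replaced by the general model. Under the hypotheses of the uniqueness statement in \cite{GLX}, the solution constructed there satisfies Definition \ref{def} and \eqref{class}, so it coincides with ours. Even for $\rho\equiv1$, we are not aware of an earlier three-dimensional result at critical regularity with both the Oseen--Frank energy and the Leslie stress; the theorem requires half a derivative less than \cite{FHM}. We make no claim about solutions that violate \eqref{class}.

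The proof has three steps. First, we add null Lagrangians to write \eqref{el} as a system for $U$ whose principal part is pointwise coercive. This encodes the cancellations between the top order terms once and for all. Second, we bypass the $H^1$ energy estimate. We bound $\int_0^t\|\n U\|_2^2\,ds$ by comparing $U$ with $e^{t\Delta}U_0$, and recover $\|\n U(t)\|_2$ from the time-differentiated system. Third, we show that the energy of the difference of two solutions is $O(s^{1/2})$ at time $s$, and grows at most by a factor $(t/s)^{1/4}$ between $s$ and $t$. This gives uniqueness and stability together.

Several ingredients are borrowed. An energy bound of order $t^{1/2}$ for the deviation from the heat flow was used for the Navier--Stokes equations by Barker--Seregin--\v Sver\'ak \cite{BSS}. The elliptic estimate in Lemma \ref{ell} and the estimate in Lemma \ref{time} are modelled on \cite{GLX}. Measuring the difference of the densities in a negative Sobolev norm, and pairing it with a time-weighted norm of the acceleration, follows \cite{DW,HSWZ}. The director is smoothed by the classical device of Schoen--Uhlenbeck \cite{SU}.

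In Section \ref{sec2} we solve the system for regularized data and derive estimates that do not depend on the regularization. Theorem \ref{th1} and Corollary \ref{cor} are proved in Section \ref{sec3}.

\section{The system with regularized data}\label{sec2}

Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $\bar\rho$, $\W$, $\sigma$ and $q$. We write $D_t=\p_t+u\cdot\n$, and $\int$ without limits is taken over $\R^3$. We use repeatedly the inequalities
\begin{equation}\label{sob}
\|f\|_6\le C\|\n f\|_2,\quad \|\sqrt\rho f\|_3\le C\|\sqrt\rho f\|_2^{\frac12}\|\n f\|_2^{\frac12},\quad \|f\|_\infty\le C\|\n f\|_2^{\frac12}\|\n^2f\|_2^{\frac12},
\end{equation}
valid for $f\in\dot H^1$ and $0\le\rho\le\bar\rho$.

Replacing $\W^{jk}$ by $\pi_d\W^{jk}\pi_d+\delta_{jk}\,d\otimes d$ preserves (H1). It changes neither $\sigma^E$ nor the energy of sphere-valued maps, and hence it does not change $h$. We may therefore assume that
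\begin{equation}\label{block}
\W^{jk}(d)\,d=\delta_{jk}\,d .
\end{equation}
To construct solutions, we extend the system to $\frac12\le|d|\le2$. We evaluate all coefficients, including $\pi_d$, at $\hat d=d/|d|$, and we replace $q$ by
$$
q_*=q+\big(\hat d\cdot\Delta d+|\n d|^2/|d|\big)\hat d .
$$
Then $q_*=q$ if $|d|\equiv1$, and in general $d\cdot q_*=\frac12\Delta|d|^2$. The symbol $*$ denotes a multilinear expression whose coefficients are smooth functions of $d$. We put
$$
(\W F)_j=\W^{jk}F_k,\qquad M=\begin{pmatrix}\rho&0\\0&\W(d)\end{pmatrix}.
$$
A pair $\Xi=(G,\xi)$, where $G$ is a matrix and $\xi=(\xi_{jk})$ with $\xi_{jk}\in\R^3$, is called \emph{admissible} if $\tr G=0$ and $\xi_{jk}=\xi_{kj}$. Thus $\n U=(\n u,(\p_jF_k))$ is admissible, and so are its derivatives.

\begin{lemma}[\textbf{Reformulation}]\label{nf}
There are a linear map $\A(d)$, smooth in $d$, and expressions $\cQ=F*F$ and $\cR=F*\n U+F*F*F$ such that
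\begin{equation}\label{coer}
\A(d)\Xi:\Xi\ge c|\Xi|^2\quad\text{for all admissible }\Xi,
\end{equation}
and, whenever $\dv u=0$, $F=\n d$ and $\frac12\le|d|\le2$,
\begin{equation}\label{ident}
MD_tU-\dv(\A\n U+\cQ)-(0,\cR)=\big(\rho D_tu-\dv(\sigma+\sigma^E),\ \W\n(D_td-q_*)\big).
\end{equation}
\end{lemma}

\begin{proof}
Extend $\sigma$ and $q$ to all matrices $G$ by first projecting onto the trace-free ones. Let $L\xi=\W^{jk}\xi_{jk}$ and
$$
\sigma^0=\sigma(\hat d;G,\pi_{\hat d}L\xi),\qquad q^0=q(\hat d;G,\pi_{\hat d}L\xi)+(\hat d\cdot L\xi)\hat d .
$$
By \eqref{block}, $\hat d\cdot L\xi=\hat d\cdot\xi_{ll}$. Hence, for $\Xi=\n U$, we have $\sigma+\sigma^E=\sigma^0+F*F$ and $q_*=q^0+F*F$. With $\kappa=2\nu\lambda/3$, define $\A$ by
\begin{equation}\label{A}
\A\Xi:\Xi'=\sigma^0:G'+q^0\cdot L\xi'-\frac\nu2G^T:G'+\kappa\big(\W^{jk}\xi_{lk}\cdot\xi'_{jl}-L\xi\cdot\xi'_{ll}\big).
\end{equation}
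Let $\Xi'=\Xi$ be admissible. By (H2), the first two terms add up to at least $\nu(|A|^2+|L\xi|^2)$. Moreover,
$$
|A|^2-\tfrac12G^T:G=\tfrac12|G|^2,\qquad \W^{jk}\xi_{lk}\cdot\xi_{jl}\ge\lambda|\xi|^2,\qquad \kappa|L\xi\cdot\xi_{ll}|\le\nu|L\xi|^2+\tfrac{3\kappa^2}{4\nu}|\xi|^2 .
$$
Therefore $\A\Xi:\Xi\ge\frac\nu2|G|^2+\frac{\nu\lambda^2}3|\xi|^2$.

We turn to \eqref{ident}. The first two terms of \eqref{A} contribute $(\dv\sigma^0,(\p_k(\W^{jk}q^0))_j)$ to $\dv(\A\n U)$. The third contributes $-\frac\nu2\n\dv u=0$. The last contributes, in the component $F_l$,
$$
\kappa\big[\p_j(\W^{jk}\p_lF_k)-\p_l(\W^{jk}\p_jF_k)\big]=F*\n F .
$$
Finally,
$$
\W^{jk}\p_k(D_td-q_*)=\W^{jk}D_tF_k-\p_k(\W^{jk}q_*)+\p_ku^l\,\W^{jk}F_l+(\p_k\W^{jk})q_*,
$$
and the last two terms have the form $F*\n U+F*F*F$.
\end{proof}

Thus every strong solution satisfies
\begin{equation}\label{NF}
MD_tU-\dv(\A\n U+\cQ)+(\n P,0)=(0,\cR).
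\end{equation}
Since $|d|=1$ implies $|F|^2=-d\cdot\Delta d$, it also satisfies
\begin{equation}\label{pt}
|F|^2+|\cQ|+|D_td|\le C|\n U|,\qquad |\n\cQ|+|\cR|\le C|F||\n U|.
\end{equation}

We call the data \emph{smooth} if $0<\inf\rho_0\le\rho_0\le\bar\rho$, $\dv u_0=0$, $|d_0|=1$, $U_0\in\dot H^1$, and $\rho_0-\bar\rho,\ \n U_0\in H^m$ for all $m$. A solution of \eqref{el} with such data is \emph{smooth on $[0,T_0]$} if $\rho-\bar\rho$ and $U-U_0$ belong to $C^\infty([0,T_0];H^m)$ for all $m$, and $d-d_0\in C^\infty([0,T_0];\dot H^1)$. Smooth solutions are strong solutions.

\begin{lemma}[\textbf{Local existence}]\label{loc}
For smooth data there is a smooth solution on $[0,T_0]$, where $T_0>0$ depends on the data only through upper bounds for $1/\inf\rho_0$, $\|\rho_0-\bar\rho\|_{H^2}$ and $\|\n U_0\|_{H^1}$.
\end{lemma}

\begin{proof}
Let $\cH\subset L^2$ be the space of pairs consisting of a divergence-free field and a gradient. The orthogonal projection $\Pi$ onto $\cH$ is a Fourier multiplier. Let $J_n$ be the multiplier $1_{\{|\zeta|\le n\}}$. Write $\rho=\bar\rho+r$ and
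$$
f=\dv(\A\n U+\cQ)+(0,\cR)-M(u\cdot\n U)=\A\n^2U+g .
$$
Here $g=a(r,d,U)\n U+F*F*F$ with $a$ smooth. Consider
\begin{equation}\label{fr}
\p_tr=-J_n(u\cdot\n r),\qquad J_n\Pi(M\p_tU-f)=0,\qquad (r,U)(0)=J_n(\rho_0-\bar\rho,U_0),
\end{equation}
for $(r,U-J_nU_0)\in J_nL^2\times J_n\cH$, where $d$ is determined by $d-d_0\in\dot H^1$ and $\n d=F$. We work in the open set where
\begin{equation}\label{open}
\tfrac12\inf\rho_0<\inf\rho\le\sup\rho<2\bar\rho,\qquad \tfrac12<\inf|d|\le\sup|d|<2 .
\end{equation}
It contains the initial value for large $n$. On this set $J_n\Pi M$ is positive definite on $J_n\cH$, so \eqref{fr} is a locally Lipschitz ordinary differential equation.

For $m\ge2$ let
$$
N_m=1+\|r\|_{H^m}+\|\n U\|_{H^{m-1}},\qquad \Gamma_m=\|\n^{m+1}U\|_2,\qquad B_m=\Gamma_m+(1+\Gamma_2)N_m .
$$
Suppose that $N_2\le N_*$. In this proof, constants may also depend on $m$, $N_*$ and $\inf\rho_0$, but not on $n$. We use the Gagliardo--Nirenberg--Moser inequalities for compositions and for products, the latter in the form
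$$
\big\||\n^i\phi||\n^{k-i}\psi|\big\|_p\le C\big(\|\phi\|_{p_1}\|\n^k\psi\|_{q_1}+\|\n^k\phi\|_{p_2}\|\psi\|_{q_2}\big),\qquad \tfrac1p=\tfrac1{p_j}+\tfrac1{q_j}.
$$
Any smooth function $\phi$ of $(r,d,U)$ is bounded, and $\|\n^k\phi\|_6\le CN_{k+1}$ for $k\geq1$. With $(p_1,q_1,p_2,q_2)=(\infty,2,6,3)$ we obtain
$$
\|f\|_2\le C,\qquad \|g\|_{H^{m-1}}\le CN_m,\qquad \|f\|_{H^{m-1}}\le CB_m .
$$
Testing \eqref{fr} with $\p_tU$ gives $\|\p_tU\|_2\le C$. For $1\le|\alpha|=k\le m-1$, we apply $\p^\alpha$ and test with $\p^\alpha\p_tU$ to get
$$
\|\p^\alpha\p_tU\|_2\le C\big(\|\p^\alpha f\|_2+\|\n M\|_6\|\n^{k-1}\p_tU\|_3+\|\n^kM\|_6\|\p_tU\|_3\big).
$$
The norm $\|\n^{k-1}\p_tU\|_3$ is absorbed by interpolation between $L^2$ and $H^k$. Taking first $m=2$ and then general $m$, we find
$$
\|\p_tU\|_{H^1}\le C(1+\Gamma_2),\qquad \|\p_tU\|_{H^{m-1}}\le CB_m .
$$
Also $\|\p_tr\|_{H^1}+\|\n\p_td\|_2\le C$, so that $\|\p_tM\|_6\le C$.

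Now let $1\le|\alpha|=k\le m$. For $(\phi,\psi)=(M,\p_tU)$ or $(\A,\n^2U)$,
$$
\|[\p^\alpha,\phi]\psi\|_{3/2}\le C\big(\|\n\phi\|_6\|\n^{k-1}\psi\|_2+\|\n^k\phi\|_2\|\psi\|_6\big)\le CB_m,
$$
where the second product is omitted if $k=1$. Similarly,
$$
\|[\p^\alpha,u]\cdot\n r\|_2\le C\big(\|\n u\|_\infty\|\n^kr\|_2+\|\n^ku\|_3\|\n r\|_6\big)\le CB_m .
$$
Apply $\p^\alpha$ to \eqref{fr} and test with $\p^\alpha r$ and $\p^\alpha U$. Integrate by parts once in the terms containing $\A\n^2\p^\alpha U$ and $\p^\alpha g$, and use \eqref{coer}, $\|\n\A\|_\infty\le C$ and $\|\p^\alpha U\|_3\le CN_m^{1/2}(N_m+\Gamma_m)^{1/2}$. For
$$
\mathcal E_m=1+\|r\|_{H^m}^2+\sum_{1\le|\alpha|\le m}\int M\p^\alpha U\cdot\p^\alpha U\,dx,
$$
which is comparable to $N_m^2$ independently of $N_*$, this gives
$$
\mathcal E_m'+2c\Gamma_m^2\le CB_mN_m^{\frac12}(N_m+\Gamma_m)^{\frac12}\le c\Gamma_m^2+C(1+\Gamma_2)^{\frac43}\mathcal E_m .
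$$
For $m=2$ we deduce $\mathcal E_2'+\frac c2\Gamma_2^2\le C$. By \eqref{sob}, $\|(r,d)(t)-(r,d)(0)\|_\infty\le Ct^{1/2}$. Choose $N_*$ large in terms of the data. Then $N_2\le N_*$ and \eqref{open} persist on an interval $[0,T_0]$ with the stated dependence, and $\int_0^{T_0}\Gamma_2^2\,dt\le C$. By Gronwall's inequality, every $N_m$, and hence every $\|\p_t(r,U)\|_{H^m}$, is bounded on $[0,T_0]$ uniformly in $n$.

By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly, with all spatial derivatives, to a solution of $\p_tr=-u\cdot\n r$ and $\p_tU=(\Pi M|_{\cH})^{-1}\Pi f$. Smoothness in time follows from these two equations, since the commutator estimate above shows that $\Pi M$ is invertible on $\cH\cap H^m$. By \eqref{ident}, the momentum equation holds, and $\W\n(D_td-q_*)$ is orthogonal to all gradients in $L^2$. As $D_td-q_*\in\dot H^1$, (H1) gives $D_td=q_*$. Hence $D_t|d|^2=\Delta|d|^2$, and $|d|=1$ by the maximum principle. Finally, $\rho$ is transported and so keeps its bounds.
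\end{proof}

From now on we write
$$
X=\|\n U\|_2,\qquad Y=\|M^{\frac12}\p_tU\|_2,\qquad Z=\|\n\p_tU\|_2,
$$
and $U_L=(u_L,\n d_L)=e^{t\Delta}U_0$, where $d_L=e^{t\Delta}d_0$. If $[U_0]_T\le\eps$, the smoothing properties of the heat semigroup give, for $0<t<T$,
\begin{equation}\label{heat}
\begin{gathered}
t^{\frac34}\|\p_tU_L\|_2+t^{\frac12}\big(\|U_L\|_\infty+\|\n U_L\|_3\big)+t\|\n U_L\|_\infty\le C\eps,\\
\|U_L-U_0\|_2\le C\eps t^{\frac14},\qquad \|d_L-d_0\|_2\le C\eps t^{\frac34},\qquad \|\n d_L\|_4^2\le C\eps t^{-\frac14}.
\end{gathered}
\end{equation}
In the second line, the first two bounds follow by integration in time, and the last follows from $\|\n d_L\|_4^2\le C\|d_L\|_\infty\|\n^2d_L\|_2$.

We record two identities that hold for every strong solution. Let $V=(v,H)$ with $v\in\cV(\rho(t))$ and $H\in H^1$. For a.e.\ $t$, the functions $M^{1/2}D_tU$, $\A\n U+\cQ$ and $\cR$ belong to $L^2$. Hence \eqref{NF} and the definition of $\cV$ give
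\begin{equation}\label{test}
\int\big[MD_tU\cdot V+(\A\n U+\cQ):\n V\big]dx=\int\cR\cdot H\,dx .
\end{equation}
Next, suppose that $V\in H^1(I;\dot H^1)$, $M^{1/2}V\in L^\infty(I;L^2)$ and $M^{1/2}\p_tV\in L^2(I;L^2)$ on a compact interval $I\subset(0,T)$. Then
\begin{equation}\label{chain}
\frac d{dt}\int MV\cdot V\,dx=2\int MD_tV\cdot V\,dx+\int(D_t\W)H\cdot H\,dx .
\end{equation}
For the part involving $\rho$, test the continuity equation with $\chi_R|v|^2$, where $\chi_R=\chi(\cdot/R)$ is a standard cut-off. The term containing $\n\chi_R$ is $O(R^{-1})$, because $u$ is bounded on $\R^3\times I$.

\begin{lemma}[\textbf{Relative energy estimate}]\label{rel}
Let $(\rho,u,d)$ be a strong solution on $(0,T)$ whose data satisfy \eqref{data}. Suppose that $X\le\eta t^{-1/4}$ on $(0,T)$, where $\eps\le\eta\le1$. Then
$$
\|M^{\frac12}(U-U_L)\|_2^2(t)+\int_0^tX^2ds\le C(\eps^2+\eta^3)t^{\frac12},\qquad 0<t<T .
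$$
\end{lemma}

\begin{proof}
Let $V=(v,H)=U-U_L$ and $E=\|M^{1/2}V\|_2^2$. By Definition \ref{def} and \eqref{heat}, $E(t)\to0$ as $t\to0$, and \eqref{test} and \eqref{chain} apply. They yield
$$
\frac12E'+\int\A\n U:\n V\,dx=\int\Big[\frac12(D_t\W)H\cdot H+\cR\cdot H-\cQ:\n V-MD_tU_L\cdot V\Big]dx .
$$
We have $\|\n V\|_2\le2\eta t^{-1/4}$. By \eqref{sob}, \eqref{pt} and \eqref{heat},
\begin{gather*}
\int\big(|D_t\W||H|^2+|\cR||H|\big)dx\le CX\big(\|H\|_6+\|F\|_6\big)\|H\|_3\le C\eta^{\frac52}t^{-\frac58}E^{\frac14},\\
\|\cQ\|_2^2\le C\big(\|\n d_L\|_4^4+\|H\|_2\|\n H\|_2^3\big)\le C\eps^2t^{-\frac12}+C\eta^3t^{-\frac34}E^{\frac12},\\
\|D_tU_L\|_2\le\|\p_tU_L\|_2+CX\|\n U_L\|_3\le C\eps t^{-\frac34}.
\end{gather*}
Using \eqref{coer}, $\|\n V-\n U\|_2\le\eps t^{-1/4}$ and Young's inequality, we obtain
$$
E'+cX^2\le C\big[\eps^2t^{-\frac12}+(\eps+\eta^3)t^{-\frac34}E^{\frac12}+\eta^{\frac52}t^{-\frac58}E^{\frac14}\big].
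$$
Let $E_*=\sup_{(0,t]}E$, which is finite. Integration gives
$$
E_*+\int_0^tX^2ds\le C\big[\eps^2t^{\frac12}+(\eps+\eta^3)t^{\frac14}E_*^{\frac12}+\eta^{\frac52}t^{\frac38}E_*^{\frac14}\big]\le\frac12E_*+C(\eps^2+\eta^{\frac{10}3})t^{\frac12}.
$$
This proves the lemma.
\end{proof}

\begin{lemma}\label{ell}
Every smooth solution satisfies
$$
\|\n^2U\|_2\le C(Y+X^3),\qquad Y^2\le C(XZ+X^6).
$$
\end{lemma}

\begin{proof}
Note that $\||U||\n U|\|_2\le CX^{3/2}\|\n^2U\|_2^{1/2}$. Test \eqref{NF} with $-\Delta U\in\cH$. The principal term equals $\int\p_k(\A\n U):\n\p_kU\,dx$, so \eqref{coer} and \eqref{pt} give
$$
\|\n^2U\|_2\le C\big(Y+X^{\frac32}\|\n^2U\|_2^{\frac12}\big).
$$
This implies the first estimate. Testing \eqref{NF} with $\p_tU\in\cH$, we get
$$
Y^2\le CXZ+CY\||U||\n U|\|_2\le CXZ+CYX^{\frac32}(Y+X^3)^{\frac12},
$$
and the second estimate follows from Young's inequality.
\end{proof}

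\begin{lemma}[\textbf{Time derivatives}]\label{time}
Every smooth solution satisfies
$$
(Y^2)'+cZ^2\le CX^4(Y^2+X^6).
$$
\end{lemma}

\begin{proof}
Differentiate \eqref{NF} in time and test with $U_t=\p_tU$. We have
$$
\p_t(MD_tU)=MD_tU_t+M(u_t\cdot\n U)+(D_tM-u\cdot\n M)D_tU .
$$
After an integration by parts in the term containing $u\cdot\n M$,
\begin{align*}
\int\p_t(MD_tU)\cdot U_t\,dx={}&\frac12(Y^2)'+\int\Big[M(u_t\cdot\n U)+(D_tM)\Big(D_tU-\frac12U_t\Big)\Big]\cdot U_t\,dx\\
&+\int\big[M(u\cdot\n D_tU)\cdot U_t+MD_tU\cdot(u\cdot\n U_t)\big]dx .
\end{align*}
Since $D_t\rho=0$, the matrix $D_tM$ acts only on the second component, and $|D_tM|\le C|\n U|$. Let $\omega=|M^{1/2}U_t|$, so that $|\p_tF|+|MU_t|\le C\omega$. By \eqref{pt},
\begin{align*}
|(\p_t\A)\n U|+|\p_t\cQ|&\le C\big(|\p_td||\n U|+|U|\omega\big),\\
|\p_t\cR|&\le C\big(|\p_td||U||\n U|+|U_t||\n U|+|U||\n U_t|\big).
\end{align*}
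Together with \eqref{coer}, this gives $(Y^2)'+2cZ^2\le C(I_1+I_2+I_3)$, where
\begin{align*}
I_1&=\int\big[(|\n U||U_t|+|U||\n U_t|)\,\omega+|\p_td||\n U||\n U_t|\big]dx,\\
I_2&=\int|\p_td||U||\n U|\,\omega\,dx,\\
I_3&=\int\big[(|U||\n U|^2+|U|^2|\n^2U|)|U_t|+|U|^2|\n U||\n U_t|\big]dx .
\end{align*}
By \eqref{sob}, $\|\omega\|_3+\|\p_td\|_\infty\le CY^{1/2}Z^{1/2}$, $\|U\|_6\le CX$ and $\|U_t\|_6\le CZ$. Hence
$$
I_1\le CXY^{\frac12}Z^{\frac32},\qquad I_2\le CX^2YZ,\qquad I_3\le CX^2\|\n^2U\|_2Z .
$$
We conclude by Lemma \ref{ell} and Young's inequality.
\end{proof}

\begin{lemma}[\textbf{Lipschitz estimate}]\label{lip}
Every smooth solution satisfies, for all $R>0$,
$$
\|\n U\|_\infty\le CR^{\frac12}\big(Z+\|U\|_\infty\|\n^2U\|_2\big)+CR^{-\frac12}\big(Y+\|U\|_\infty X\big).
$$
\end{lemma}

\begin{proof}
Fix $t$ and $x_0$, and let $\A_0=\A(d(x_0))$. Write \eqref{NF} as
$$
-\dv(\A_0\n U)+(\n P,0)=f_1+\dv f_2,
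$$
with $f_1=-MD_tU+\dv\cQ+(0,\cR)$ and $f_2=(\A-\A_0)\n U$. Both belong to $H^m$ for all $m$. With $g=|M^{1/2}\p_tU|+\|U\|_\infty|\n U|$, we have
$$
|f_1|\le Cg,\qquad |f_2(x)|\le C|x-x_0|\,g(x).
$$
Let $\cH_\zeta$ be the range of the symbol $\Pi(\zeta)$, $\zeta\ne0$. If $w\in\cH_\zeta$, then $w\otimes\zeta$ is admissible. By \eqref{coer}, the symbol of $-\Pi\dv(\A_0\n\,\cdot\,)$ is therefore invertible on $\cH_\zeta$. Its inverse, composed with $\Pi(\zeta)$, is smooth and homogeneous of degree $-2$, with bounds uniform in $d(x_0)\in\mathbb S^2$. Consequently $\n U=\mathcal T_1f_1+\mathcal T_2f_2$, where $\mathcal T_1$ is a convolution with a kernel bounded by $C|x|^{-2}$, and $\mathcal T_2$ is the sum of a constant matrix and a principal value convolution with a kernel bounded by $C|x|^{-3}$. As $f_2(x_0)=0$, we find
$$
|\n U(x_0)|\le C\int\frac{g(x)}{|x-x_0|^2}\,dx\le C\big(R^{\frac12}\|g\|_6+R^{-\frac12}\|g\|_2\big),
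$$
by splitting the integral at $|x-x_0|=R$. The lemma follows from \eqref{sob}.
\end{proof}

\begin{proposition}\label{prop}
There is $\eps_1>0$, depending only on $\bar\rho$, $\W$, $\sigma$ and $q$, with the following property. If the data are smooth and $[U_0]_T\le\eps$ with $0<\eps\le\eps_1$, then \eqref{el} has a solution which is smooth on $[0,T']$ for every $T'<T$. It satisfies \eqref{est1} and \eqref{est2} with a constant $C$ in place of $C_0$.
\end{proposition}

\begin{proof}
Consider any smooth solution on $[0,t_1]$, $t_1<T$. Suppose first that $X\le\eta t^{-1/4}$ on this interval, where $\eps\le\eta\le1$. Then $tX^4\le1$, and Lemmas \ref{time} and \ref{ell} give
$$
(t^2Y^2)'+ct^2Z^2\le CtY^2+CX^2\le CtXZ+CX^2\le\frac c2t^2Z^2+CX^2 .
$$
Also $(tX^2)'\le X^2+2tXZ\le2X^2+t^2Z^2$. Integrating both inequalities and using Lemma \ref{rel}, we obtain
\begin{equation}\label{boot}
tX^2+t^2Y^2+\int_0^ts^2Z^2ds\le C\int_0^tX^2ds\le C_1(\eps^2+\eta^3)t^{\frac12},
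\end{equation}
with $C_1\ge1$. Take $\eta=2\sqrt{C_1}\,\eps$, and take $\eps_1$ so small that $\eta\le1$ and $\eta^3\le\eps^2$. Then \eqref{boot} gives $t^{1/2}X^2\le\eta^2/2$. Since $t^{1/4}X$ is continuous and vanishes at $t=0$, a continuity argument shows that the assumption $X\le\eta t^{-1/4}$ always holds.

Now \eqref{est1} follows from \eqref{boot} and Lemma \ref{ell}. In particular $\|U\|_\infty\le C\eps t^{-1/2}$, and Lemma \ref{lip} with $R=\sqrt t$ yields
$$
\|\n U\|_\infty\le C\big(t^{\frac14}Z+\eps t^{-1}\big).
$$
Together with \eqref{boot}, Lemma \ref{rel} and \eqref{heat}, this gives \eqref{est2}.

It remains to continue the solution given by Lemma \ref{loc} on $[0,T_0]$ up to any $T'\in(T_0,T)$. By the above, any smooth extension to $[0,t_1]$, $T_0\le t_1\le T'$, obeys bounds on $\|\n U\|_{L^\infty(T_0,t_1;H^1)}$ and $\|\n u\|_{L^1(T_0,t_1;L^\infty)}$ which do not depend on $t_1$. The transport equation preserves $\inf\rho$ and $\|\rho-\bar\rho\|_2$. It then gives bounds on $\|\n\rho\|_2$ and $\|\n\rho\|_\infty$, and on $\|\n^2\rho\|_2$ by means of
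$$
\frac d{dt}\|\n^2\rho\|_2\le C\|\n u\|_\infty\|\n^2\rho\|_2+C\|\n^2u\|_2\|\n\rho\|_\infty .
$$
So Lemma \ref{loc}, applied at time $t_1$, extends the solution by a step independent of $t_1$. Finitely many steps reach $T'$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec3}

We begin with a comparison of two densities. It is needed both for the condition at infinity and for uniqueness.

\begin{lemma}\label{dens}
For $i=1,2$, let $\rho_i$ be weakly-$*$ continuous on $[0,t]$, with $0\le\rho_i\le\bar\rho$ and $\p_t\rho_i+\dv(\rho_iu_i)=0$, where $\sup_{0<s<t}s^{1/4}\|u_i(s)\|_6<\infty$. Let $b\in L^1_{\rm loc}((0,t];W^{1,\infty})$ be divergence-free, with
\begin{equation}\label{dyad}
\int_{s/2}^s\|\n b\|_\infty\,d\tau\le\frac12\log2\qquad\text{for }0<s\le t .
\end{equation}
Set $\tilde\rho=\rho_1-\rho_2$, $\Phi=\rho_1(u_1-b)-\rho_2(u_2-b)$ and $\Lambda=\int_0^t(t/s)^{1/2}\|\Phi(s)\|_3\,ds$. Then
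\begin{equation}\label{d1}
\|\tilde\rho(t)\|_{\dot W^{-1,3}}\le C\big(\|\tilde\rho(0)\|_{3/2}+\Lambda\big),
\end{equation}
and, for all $v\in\dot H^1$,
\begin{equation}\label{d2}
\int\rho_1(t)|v|^2dx\le\int\rho_2(t)|v|^2dx+C\big(\|\tilde\rho(0)_+\|_{3/2}+\Lambda\big)\|\n v\|_2^2 .
\end{equation}
If $v,w\in\dot H^1$ and $\tilde\rho(t)\,v\cdot w\in L^1$, then
\begin{equation}\label{d3}
\Big|\int\tilde\rho(t)\,v\cdot w\,dx\Big|\le C\|\tilde\rho(t)\|_{\dot W^{-1,3}}\|\n v\|_2\|\n w\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Given $\varphi\in C_c^\infty$, let $\psi$ solve $\p_s\psi+b\cdot\n\psi=0$ on $(0,t]$ with $\psi(t)=\varphi$. Then $\psi(s)$ is Lipschitz and compactly supported. The flow of $b$ preserves measure, so $\|\psi(s)\|_3=\|\varphi\|_3$, and \eqref{dyad} gives $\|\n\psi(s)\|_p\le(2t/s)^{1/2}\|\n\varphi\|_p$ for all $p$. By the continuity equations,
$$
\int\tilde\rho(t)\varphi\,dx=\int\tilde\rho(s)\psi(s)\,dx+\int_s^t\!\!\int\Phi\cdot\n\psi\,dx\,d\tau
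$$
and
$$
\Big|\int(\rho_i(s)-\rho_i(0))\psi(s)\,dx\Big|\le\bar\rho\,\|\n\psi(s)\|_{6/5}\int_0^s\|u_i\|_6\,d\tau=O(s^{\frac14}).
$$
Letting $s\to0$, we obtain
$$
\int\tilde\rho(t)\varphi\,dx\le\|\tilde\rho(0)\|_{3/2}\|\varphi\|_3+\sqrt2\,\Lambda\|\n\varphi\|_{3/2},
$$
where $\tilde\rho(0)$ can be replaced by its positive part if $\varphi\ge0$. Since $\|\varphi\|_3\le C\|\n\varphi\|_{3/2}$, this proves \eqref{d1}. By mollification, any compactly supported $\varphi\in W^{1,3/2}$ is allowed. For $\varphi=\chi_R\,v\cdot w$ we have $\|\n\varphi\|_{3/2}\le C\|\n v\|_2\|\n w\|_2$, because $\|\n\chi_R\|_3$ does not depend on $R$. Letting $R\to\infty$ gives \eqref{d3} and, with $w=v$, \eqref{d2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
If $\eps_0$ is small, then \eqref{dyad} holds for $b=u_L$, by \eqref{heat}, and for the velocity of any solution satisfying \eqref{est2}.

\medskip
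\textbf{Existence.} We first regularize the data. Let $\tau_n\in(0,T)$ tend to $0$. For $x\in\R^3$, average the inequality
$$
1-|d_L(x,\tau_n)|\le|d_L(x,\tau_n)-d_L(y,\tau_n)|+|d_L(y,\tau_n)-d_0(y)|
$$
over the ball $|y-x|<\sqrt{\tau_n}$. By \eqref{heat}, $1\ge|d_L(\tau_n)|\ge1-C\eps\ge\frac12$. With $p(y)=y/|y|$, define
$$
u_0^n=u_L(\tau_n),\qquad d_0^n=p(d_L(\tau_n)),\qquad U_0^n=(u_0^n,\n d_0^n).
$$
Since $p'(d_0)\n d_0=\n d_0$, we have, with $d_L=d_L(\tau_n)$,
$$
|\n(d_0^n-d_0)|\le C\big(|d_L-d_0||\n d_L|+|\n(d_L-d_0)|\big),\qquad |\n^2d_0^n|\le C\big(|\n^2d_L|+|\n d_L|^2\big).
$$
Hence \eqref{heat} gives $d_0^n-d_0\in H^1$ and
\begin{equation}\label{app}
\|U_0^n-U_0\|_2\le C\eps\tau_n^{\frac14},\qquad \|\n U_0^n\|_2\le C\eps\tau_n^{-\frac14}.
\end{equation}
Using the first bound for $t\ge\tau_n$ and the second for $t\le\tau_n$, we find $[U_0^n]_T\le C\eps$.

Next, take the function equal to $\max\{\rho_0,\bar\rho/n\}$ for $|x|<n$ and to $\bar\rho$ elsewhere. Mollify it so finely that it changes by at most $1/n$ in $L^{3/2}$, and call the result $\rho_0^n$. Then
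$$
\bar\rho/n\le\rho_0^n\le\bar\rho,\qquad \rho_0^n-\bar\rho\in C_c^\infty,\qquad \rho_0^n\to\rho_0\ \text{ in }L^1_{\rm loc},\qquad \|(\rho_0-\rho_0^n)_+\|_{3/2}\le1 .
$$
The data $(\rho_0^n,u_0^n,d_0^n)$ are smooth. For small $\eps_0$, Proposition \ref{prop} gives solutions $(\rho^n,u^n,d^n)$ on $[0,T)$ which satisfy \eqref{est1}--\eqref{est2} relative to their own data. The constant does not depend on $n$ or $\eps_0$, and we call it $C_0$.

On each compact interval $I\subset(0,T)$, the sequence $U^n$ is bounded in $H^1(I;\dot H^1)$, $\n^2U^n$ is bounded in $L^\infty(I;L^2)$, and $d^n-d_0$ is bounded in $W^{1,\infty}(I;\dot H^1)$. Along a subsequence, therefore, $(U^n,d^n)\to(U,d)$ in $C(I;H^1_{\rm loc})$ and locally uniformly, for every such $I$. Since $\|u^n\|_\infty\le Ct^{-1/2}$, we also have $u^n\to u$ in $L^1_{\rm loc}(\R^3\times[0,T))$.

We use the stability theorem of DiPerna--Lions \cite[Theorem II.4]{DL} in the following form. If divergence-free fields converge in $L^1(0,T';L^1_{\rm loc})$ to a field in $L^1(0,T';W^{1,1}_{\rm loc}\cap L^\infty)$, and uniformly bounded initial data converge in $L^1_{\rm loc}$, then the corresponding renormalized solutions of the transport equation converge in $C([0,T'];L^p_{\rm loc})$, $p<\infty$, to the solution of the limit problem. Thus $\rho^n\to\rho$ in this sense for all $T'<T$. In particular, $\rho^n\p_tu^n$ and $\sqrt{\rho^n}\p_tu^n$ converge in distributions to $\rho\p_tu$ and $\sqrt\rho\,\p_tu$. Hence the limit solves \eqref{el}. It satisfies \eqref{est1}--\eqref{est2} by lower semicontinuity and \eqref{app}, and $d(t)-d_0\in\dot H^1$.

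It remains to show that $u(t)-u_L(t)\in\cV(\rho(t))$. The fields $v^n=u^n-u_L$ are divergence-free and belong to $H^1$ at each positive time, so $v^n(t)\in\cV(\rho(t))$. Moreover,
$$
\|\sqrt{\rho^n}\,v^n(s)\|_2\le C(s+\tau_n)^{\frac14},\qquad \|\n v^n(s)\|_2\le Cs^{-\frac14},
$$
and the same bounds hold for $\rho$ and $u-u_L$. Apply Lemma \ref{dens} to $(\rho,u)$ and $(\rho^n,u^n)$ with $b=u_L$. By \eqref{sob}, $\|\Phi(s)\|_3\le C(1+\tau_n/s)^{1/8}$, so $\Lambda$ is bounded in $n$. By \eqref{d2}, $v^n(t)$ is bounded in the Hilbert space $\cV(\rho(t))$. Its limit $u(t)-u_L(t)$ therefore belongs to this space. This proves (a).

\medskip
\textbf{Uniqueness and stability.} We prove (b) and (c) together. Let $(\rho_2,u_2,d_2)$ be a solution constructed above. In case (c), $(\rho_1,u_1,d_1)$ is also such a solution, and we may assume $\delta<\infty$. In case (b), it is any strong solution with the same data satisfying \eqref{class}, and $\delta=0$. Fix $T'<T$ and let $0<t\le T'$. The letter $K$ denotes constants which in case (b) may also depend on the first solution and on $T'$. In case (c), they have the same dependence as $C$. A tilde denotes the difference between the first and the second solution, and $\dot U_2=(\dot u_2,\dot F_2)=\p_tU_2+u_2\cdot\n U_2$. Set
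$$
y=\|M_1^{\frac12}\tilde U\|_2,\qquad z=\|\n\tilde U\|_2,\qquad X=\|\n U_1\|_2+\|\n U_2\|_2 .
$$

\emph{Step 1: a preliminary bound.} Let $V_i=(v_i,H_i)=U_i-e^{t\Delta}U_{0,i}$. We will choose $\eps_0\le\eta_0\le1$. Then
\begin{equation}\label{Vi}
\|M_i^{\frac12}V_i\|_2\le Kt^{\frac14},\qquad \|\n V_i\|_2+X\le Kt^{-\frac14}.
\end{equation}
For the first solution in case (b), this follows from \eqref{class} and Lemma \ref{rel} near $t=0$, and from Definition \ref{def} elsewhere. Apply Lemma \ref{dens} with $b=e^{t\Delta}u_{0,2}$. Here $\Phi=\rho_1v_1-\rho_2v_2+\rho_1e^{t\Delta}\tilde u_0$, so $\|\Phi(s)\|_3\le K(1+\delta s^{-1/4})$ and $\Lambda\le K(t+\delta^4)$. Hence
$$
\int\rho_1(t)|v|^2dx\le\int\rho_2(t)|v|^2dx+K(t+\delta^4)\|\n v\|_2^2\qquad\text{for all }v\in\dot H^1,
$$
and the same holds with the indices exchanged. It follows that $\cV(\rho_1(t))=\cV(\rho_2(t))$, that this space contains $\tilde u=v_1-v_2+e^{t\Delta}\tilde u_0$, and that $\sqrt{\rho_1}\,\p_tu_2\in L^2_{\rm loc}(0,T;L^2)$. By \eqref{Vi}, it also follows that
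\begin{equation}\label{pre}
y^2\le K(t+\delta^4)t^{-\frac12},\qquad z\le Kt^{-\frac14}.
\end{equation}

\emph{Step 2: the energy inequality.} By Step 1, we may take $V=\tilde U$ in \eqref{test} for both solutions, and in \eqref{chain} for the first. Subtracting, we obtain
\begin{align*}
\frac12(y^2)'+\int\A_1\n\tilde U:\n\tilde U\,dx={}&\int\Big[\frac12\big((\p_t+u_1\cdot\n)\W_1\big)\tilde F\cdot\tilde F-M_1(\tilde u\cdot\n U_2)\cdot\tilde U\Big]dx\\
&+\int\big[\tilde\cR\cdot\tilde F-(\tilde\A\n U_2+\tilde\cQ):\n\tilde U\big]dx\\
&-\int\tilde\W\dot F_2\cdot\tilde F\,dx-\int\tilde\rho\,\dot u_2\cdot\tilde u\,dx .
\end{align*}
Put $a_0=|F_1|+|F_2|$ and $a_1=|\n U_1|+|\n U_2|$, so that $\|a_0\|_6+\|a_1\|_2\le CX$. By \eqref{pt},
$$
|\tilde\A\n U_2|+|\tilde\cQ|\le C\big(a_1|\tilde d|+a_0|\tilde F|\big),\qquad |\tilde\cR|\le C\big(a_0a_1|\tilde d|+a_1|\tilde F|+a_0|\n\tilde U|\big).
$$
Since $\tilde d\in\dot H^1$, \eqref{sob} gives $\|\tilde d\|_\infty+\|M_1^{1/2}\tilde U\|_3\le C(yz)^{1/2}$ and $\|\tilde U\|_6\le Cz$. So the first two integrals on the right are bounded by $C(Xy^{1/2}z^{3/2}+X^2yz)$, and the third by $C\|\dot F_2\|_2\,y^{3/2}z^{1/2}$. For the last one, apply Lemma \ref{dens} with $b=u_2$, so that $\Phi=\rho_1\tilde u$. This gives
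\begin{equation}\label{theta}
\|\tilde\rho(t)\|_{\dot W^{-1,3}}\le C\Theta(t),\qquad \Theta(t)=\delta^4+\int_0^t\Big(\frac t\tau\Big)^{\frac12}(yz)^{\frac12}d\tau .
\end{equation}
By \eqref{d3}, the last integral is bounded by $C\Theta\|\n\dot u_2\|_2\,z$. Using \eqref{coer} and Young's inequality, we arrive at
\begin{equation}\label{diff}
(y^2)'+cz^2\le C\big(X^4+\|\dot F_2\|_2^{\frac43}\big)y^2+C\|\n\dot u_2\|_2^2\,\Theta^2 .
\end{equation}

\emph{Step 3: conclusion.} Fix $s\in(0,T')$ with $s\ge\delta^4$. By \eqref{pre}, $y^2(s)\le Ks^{1/2}$, and $(yz)^{1/2}(\tau)\le K(s/\tau)^{1/4}$ for $\tau\le s$. Hence there is a constant $K_1$ of the same type as $K$ such that, for $t\ge s$,
$$
\delta^4+\int_0^s\Big(\frac t\tau\Big)^{\frac12}(yz)^{\frac12}d\tau\le K_1(st)^{\frac12}\le K_1s^{\frac14}t^{\frac34}.
$$
Define
$$
\mathcal G(t)=K_1^2s^{\frac12}+\sup_{[s,t]}y^2+\int_s^tz^2d\tau .
$$
By H\"older's inequality and $\int_0^t(t/\tau)^{2/3}d\tau=3t$, we have $\Theta^2(t)\le Ct^{3/2}\mathcal G(t)$, where $C$ does not depend on $K_1$. Integrating \eqref{diff} from $s$, we obtain
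$$
\mathcal G(t)\le Ks^{\frac12}+\int_s^t\beta\,\mathcal G\,d\tau,\qquad \beta(t)=C\big(X^4+\|\dot F_2\|_2^{\frac43}+t^{\frac32}\|\n\dot u_2\|_2^2\big).
$$
By \eqref{est1} and \eqref{sob},
$$
\|\dot F_2\|_2\le C\eps_0t^{-\frac34},\qquad \|\n\dot u_2\|_2\le\|\n\p_tu_2\|_2+C\eps_0t^{-\frac54}.
$$
Together with \eqref{est2}, this shows that
$$
\int_{t/2}^t\beta\,d\tau\le C\big(\eta_0^4+\eps_0^{\frac43}\big)
$$
as long as $\tau^{1/4}\|\n U_1(\tau)\|_2\le\eta_0$ on $(0,t)$. We now fix $\eta_0$, and then $\eps_0$ with $C_0\eps_0<\eta_0$, so small that the right side is at most $\frac14\log2$. The bound then holds for all $t$ in case (c), and for small $t$ in case (b). As $\beta$ is locally integrable on $(0,T)$, in both cases $\exp\int_s^t\beta\,d\tau\le K(t/s)^{1/4}$. Gronwall's inequality yields
\begin{equation}\label{final}
\mathcal G(t)\le K(st)^{\frac14},\qquad s\le t\le T' .
\end{equation}

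If $\delta=0$, let $s\to0$. Then $y=z=0$, so $\tilde U=0$ and $\tilde d=0$, and $\tilde\rho=0$ by \eqref{theta}. This proves (b), and also (c) for $\delta=0$. If $\delta>0$, take $s=\delta^4$. Then (c) follows from \eqref{final}, \eqref{theta}, and the bound $\int_0^sz^2d\tau\le C\delta^2\le C\delta t^{1/4}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $\frac12\le s\le1$, we have $\dot H^s\subset L^2+L^6$, and Plancherel's theorem gives $[U_0]_T\le T^{(2s-1)/4}\|U_0\|_{\dot H^s}$. For $s=\frac12$, $[U_0]_T\to0$ as $T\to0$ by dominated convergence. So Theorem \ref{th1} applies for small $T$. For $s=1$, apply it also on $(0,T')$ with $\eps=(T')^{1/4}\|\n U_0\|_2$, use uniqueness, and let $T'\downarrow t$. This gives $\|\n U(t)\|_2\le C_0\|\n U_0\|_2$ and proves (i).

Since $\dot B^{1/2}_{2,\infty}\subset L^2+L^6$ and $[U_0]_\infty\le C\|U_0\|_{\dot B^{1/2}_{2,\infty}}$, part (ii) is the case $T=\infty$ of the theorem. In (iii), the rescaled triple is a strong solution with the same data, and it satisfies \eqref{class}. By uniqueness it coincides with $(\rho,u,d)$.
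\end{proof}

\end{document}
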